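\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\e{\mathrm{e}}
\newcommand\eps{\varepsilon}
\newcommand\vphi{\varphi}
\newcommand\La{\Lambda}
\newcommand\cD{\mathcal D}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\qtx}[1]{\quad\text{#1}\quad}

\begin{document}

\title{Localized Eigensystems for the Anderson Model\\ by a Single Doubling Argument}
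\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Klein--Tsang bootstrap theorem for the Anderson model. By this theorem, if the eigenfunctions in boxes of one large side decay polynomially, outside an event of small fixed probability, then for each $\xi<1$ all large boxes of side $L$ have separated eigenvalues and exponentially localized eigenfunctions, indexed by their sites, outside an event of probability $\e^{-L^\xi}$. We replace the four multiscale analyses of the original proof by one quadratic recursion. It concerns fractional moments of the resolvent whose order decreases with the scale, and it follows from the resolvent identity and H\"older's inequality. The resulting rate of decay does not depend on $\xi$.
\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

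Localization for the Anderson model $H_{\eps,\omega}=-\eps\Delta+V_\omega$ can be expressed as a property of a single finite box. Following Elgart and Klein \cite{EK}, a box is called localizing if its eigenvalues are well separated and its eigenfunctions can be indexed by its sites, each decaying exponentially away from its index. Klein and Tsang \cite[Theorem~1.6]{KT} proved that a weak version of this property, at one large scale, implies that boxes of every large side $L$ are localizing with probability at least $1-\e^{-L^\xi}$, for every $\xi\in(0,1)$. The weak version asks only for polynomial decay, and it may fail with a small probability that does not depend on the scale.

The proof in \cite{KT} adapts the bootstrap of Germinet and Klein \cite{GK} to eigensystems. It passes through four notions of a good box, four multiscale analyses, and two intermediate steps. At each scale the bad boxes are enclosed in buffers of good ones, the spectra of different regions are matched, and the eigenfunctions are indexed anew. Versions of the eigensystem method for energy intervals are given in \cite{EK2,EK3}; they also use buffers.

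There are other routes to localizing boxes. One can start from the Green's function multiscale analysis \cite{FS,DK,GK} in an energy interval, as in \cite[Section~6]{EK}. Chulaevsky \cite{C2} has merged the stages of that bootstrap into one adaptive scheme, which gives decay of the form $\e^{-L^{1-o(1)}}$. One can also start from the bounds on eigenfunction correlators given by the fractional moment method \cite{AM,A,ASFH}, as in \cite[Lemma~8.1]{ANSS}. The finite volume criteria of \cite{ASFH}, however, call for a moment of fixed order to be smaller than a negative power of the scale, so a preliminary multiscale analysis is needed to reach them from the hypothesis of \cite{KT}.

In this paper we prove the theorem of Klein and Tsang (Theorem~\ref{thmmain}) with one induction, in which no bad boxes are counted or buffered and no random variables are resampled. The resolvent between two distant sets is bounded by a product of three factors. Two of them are local and independent. The third is the norm of the full resolvent, which depends on the whole potential but has a moment of order $\frac12$. By H\"older's inequality, the moment of order $\frac1{p+2}$ of the product is controlled by the moments of order $\frac1p$ of the local factors. Thus doubling the distance essentially squares the bound, at the price of replacing $p$ by $p+2$. We obtain exponential decay at distance $r$ with $p$ of order $\log r$, and this is enough for every $\xi<1$. The same device starts the induction: if $p$ is proportional to $\log L_0$, an exceptional event of small fixed probability has the effect of a negative power of $L_0$. Eigenfunctions are recovered only at the end, by the sub-mean value inequality in the complex energy, and they are indexed only once.

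Several ingredients are borrowed. Fractional moments are due to Aizenman and Molchanov \cite{AM}. The three-factor expansion is that of \cite{ASFH}, where the middle factor is removed by a decoupling argument at fixed order, and where subharmonicity in the energy is also used. Averaging a fixed energy bound over the energy to reach eigenfunctions appears in \cite{ETV,C1}. Indexing by Hall's Marriage Theorem is an idea of \cite{EK}, and our Lemma~\ref{lemhall} is a variant of the arguments there and in \cite{ANSS}. The estimates of Section~\ref{secprob} are crude forms of results in \cite{W,M,KlM,CGK}, and we include their short proofs. What we have not seen elsewhere is the recursion with a scale dependent order. Unlike \cite{EK,KT}, we make no attempt to avoid Green's functions.

The results are stated in Section~\ref{secmain}. Section~\ref{secprel} contains the deterministic lemmas and Section~\ref{secprob} the probability estimates. Theorem~\ref{thmmain} is proved in Section~\ref{secmsa}. In Section~\ref{secinit} we check its hypothesis at high disorder, obtaining Theorem~\ref{thmhigh}.

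\section{Main definitions and results}\label{secmain}

We work with the model and the definitions of \cite{KT}.

\begin{definition}
Let $\omega=\{\omega_x\}_{x\in\Z^d}$ be independent random variables with a common distribution $\mu$ of bounded support. Assume that for some $\alpha\in(\frac12,1]$ and $K<\infty$,
\begin{equation}\label{holder}
\mu([a,a+t])\le Kt^\alpha\qtx{for}a\in\R,\ t\in[0,1].
\end{equation}
For $\eps>0$, the Anderson model $H=H_{\eps,\omega}$ acts on $\ell^2(\Z^d)$ by
\[
(H\vphi)(x)=-\eps\sum_{\abs{y-x}=1}\vphi(y)+\omega_x\vphi(x).
\]
\end{definition}

We take $K\ge1$, so \eqref{holder} holds for all $t\ge0$. We write $\abs{x}$ for the Euclidean norm and $\norm{x}$ for the maximum norm, and measure distances in the latter. For a finite set $\Theta\subset\Z^d$, $\abs{\Theta}$ is its cardinality, $\chi_\Theta$ is the projection onto $\ell^2(\Theta)$, and $H_\Theta$ is the operator $\chi_\Theta H\chi_\Theta$ on $\ell^2(\Theta)$. An eigenpair $(\vphi,\lambda)$ consists of a normalized eigenfunction and its eigenvalue. An eigensystem is a family of eigenpairs whose eigenfunctions form an orthonormal basis. Boxes are the sets
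\[
\La_L=\La_L(x)=\{y\in\Z^d;\ \norm{y-x}\le\tfrac L2\},\qquad x\in\R^d,\quad L\ge200.
\]
We set $L'=\lfloor L/20\rfloor$ and $L_\tau=\lfloor L^\tau\rfloor$.

\begin{definition}
Let $\theta,m>0$ and $\beta,\tau\in(0,1)$, and let $\La_L$ be a box.
\begin{enumerate}[(i)]
\item An eigensystem $\{(\vphi_x,\lambda_x)\}_{x\in\La_L}$ for $H_{\La_L}$ is \emph{$\theta$-polynomially localized} if $\abs{\vphi_x(y)}\le L^{-\theta}$ whenever $\norm{x-y}\ge L'$.
\item It is \emph{$m$-localized} if $\abs{\vphi_x(y)}\le\e^{-m\norm{x-y}}$ whenever $\norm{x-y}\ge L_\tau$.
\item The box is \emph{level spacing} if the eigenvalues of $H_{\La_L}$ are simple and any two of them differ by at least $\e^{-L^\beta}$.
\item The box is \emph{$m$-localizing} if it is level spacing and has an $m$-localized eigensystem.
\end{enumerate}
\end{definition}

Constants may depend on $d$ and $\mu$ (including $\alpha$ and $K$). Any other dependence is displayed, as in $C_{\eps_0}$. Unnumbered constants may change from line to line.

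\begin{theorem}\label{thmmain}
For every $\eps_0>0$ there is a finite scale $\mathcal L(\eps_0)$ such that the following holds. Let $0<\eps\le\eps_0$, $L_0\ge\mathcal L(\eps_0)$, $\theta\ge10d$, and $0\le P_0\le\frac12\,800^{-2d}$, and assume
\begin{equation}\label{hyp}
\inf_{x\in\R^d}\P\{\La_{L_0}(x)\text{ has a $\theta$-polynomially localized eigensystem}\}\ge1-P_0.
\end{equation}
Then for all $0<\xi<\beta<\tau<1$ there is a finite scale $\widetilde L=\widetilde L(\eps_0,L_0,\xi,\beta,\tau)$ such that
\begin{equation}\label{concl}
\inf_{x\in\R^d}\P\{\La_L(x)\text{ is $\tfrac1{10L_0}$-localizing}\}\ge1-\e^{-L^\xi}\qtx{for all}L\ge\widetilde L.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{thmmain} contains \cite[Theorem~1.6]{KT}. That theorem assumes $\theta>(\frac6{2\alpha-1}+\frac92)d$, which exceeds $10d$, and $P_0<\frac12\,800^{-2d}$. Its hypothesis is \eqref{hyp} with a polynomial level spacing condition added to the event. Its exponents $\beta,\tau$ are fixed in terms of $\theta$ and $\xi$ by a list of inequalities that includes $\xi<\beta<\tau<1$. Its conclusion is \eqref{concl} with a rate $m(\xi,\widetilde L)>0$; as we may take $\widetilde L\ge L_0$, the rate $1/(10\widetilde L)$ will do.
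\end{remark}

We also recover \cite[Theorem~1.7]{KT}, again with a rate independent of $\xi$.

\begin{theorem}\label{thmhigh}
There are $\eps_0,m>0$ such that for all $0<\xi<\beta<\tau<1$ there is a finite scale $\widetilde L=\widetilde L(\xi,\beta,\tau)$ with
\[
\inf_{x\in\R^d}\P\{\La_L(x)\text{ is $m$-localizing}\}\ge1-\e^{-L^\xi}\qtx{for all}L\ge\widetilde L,\quad 0<\eps\le\eps_0.
\]
\end{theorem}

\section{Preliminaries to the multiscale analysis}\label{secprel}

In this section the potential is fixed. We take $0<\eps\le\eps_0$, so the spectrum of every $H_\Theta$ lies in $[-M,M]$, where $M=2d\eps_0+\max_{t\in\supp\mu}\abs{t}$.

\subsection{The resolvent inequality}

For finite $\Theta$ and $z\in\C\setminus\R$, let $G_\Theta=G_\Theta(z)=(H_\Theta-z)^{-1}$, extended by zero outside $\ell^2(\Theta)$, and denote its entries by $G_\Theta(z;x,y)$. Set
\[
g_\Theta(A,B)=\norm{\chi_AG_\Theta\chi_B}\qtx{for}A,B\subset\Theta.
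\]
This quantity is increasing and subadditive in each of $A$ and $B$. It is symmetric in $A$ and $B$ because $G_\Theta$ is a symmetric matrix. For $U\subset\La$ we set
\[
\partial^\La U=\{u\in U;\ \abs{u-v}=1\text{ for some }v\in\La\setminus U\}.
\]

\begin{lemma}\label{lemres}
Let $\La$ be finite, $A\subset U\subset\La$, $B\subset W\subset\La$, and $\dist(U,W)\ge2$. Then
\[
g_\La(A,B)\le(2d\eps)^2\,g_U(A,\partial^\La U)\,g_W(B,\partial^\La W)\,\norm{G_\La}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma_U=\chi_UH\chi_{\La\setminus U}$. Then $\Gamma_U=\chi_{\partial^\La U}\Gamma_U$ and $\norm{\Gamma_U}\le2d\eps$, and similarly for $\Gamma_W$. The resolvent identity gives
\[
\chi_UG_\La=G_U-G_U\Gamma_UG_\La\qtx{and}G_\La\chi_W=G_W-G_\La\Gamma_W^*G_W.
\]
Since $\dist(U,W)\ge2$, we have $G_U\chi_B=0$ and $\Gamma_UG_W=0$. Hence
\[
\chi_AG_\La\chi_B=-\chi_AG_U\Gamma_UG_\La\chi_B=\chi_AG_U\,\Gamma_UG_\La\Gamma_W^*\,G_W\chi_B,
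\]
and we take norms.
\end{proof}

\subsection{Lemmas about eigensystems}

The first lemma passes from eigenfunctions to the resolvent, the second goes back, and the third provides the indexing.

\begin{lemma}\label{lemtoG}
Suppose $Q=\La_L$ has a $\theta$-polynomially localized eigensystem. If $A,B\subset Q$ and $\dist(A,B)\ge2L'$, then $g_Q(A,B)\le2\abs{Q}L^{-\theta}\norm{G_Q}$.
\end{lemma}

\begin{proof}
Write $G_Q=\Phi F\Phi^*$, where $\Phi(x,u)=\vphi_u(x)$ is unitary and $F$ is diagonal with $\norm{F}=\norm{G_Q}$. Let $T=\{u\in Q;\ \dist(u,A)<L'\}$, so $\dist(T,B)\ge L'$. All entries of $\chi_A\Phi\chi_{Q\setminus T}$ and of $\chi_B\Phi\chi_T$ have modulus at most $L^{-\theta}$, so both matrices have norm at most $\abs{Q}L^{-\theta}$. The lemma follows from
\[
\chi_AG_Q\chi_B=(\chi_A\Phi\chi_{Q\setminus T})F\Phi^*\chi_B+\chi_A\Phi F(\chi_B\Phi\chi_T)^*.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemfromG}
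Let $0<\eta\le1$, and suppose the eigenvalues of $H_\Theta$ are simple and any two differ by at least $\eta$. Then for every eigenpair $(\vphi,\lambda)$, all $x,y\in\Theta$, and all $s>0$,
\[
\abs{\vphi(x)\vphi(y)}^s\le\frac1{\pi\eta^2}\int_{\abs{z}\le M+1}\abs{G_\Theta(z;x,y)}^s\,\mathrm{d}^2z,
\]
where $\mathrm{d}^2z$ is area measure.
\end{lemma}

\begin{proof}
The function $f(z)=(\lambda-z)G_\Theta(z;x,y)$ extends holomorphically to the disk $\abs{z-\lambda}<\eta$, with $f(\lambda)=\vphi(x)\overline{\vphi(y)}$. Thus $\abs{f}^s$ is subharmonic, and $\abs{f(\lambda)}^s$ is at most its average over the disk. The disk lies in $\{\abs{z}\le M+1\}$, and on it $\abs{f(z)}\le\abs{G_\Theta(z;x,y)}$.
\end{proof}

\begin{lemma}\label{lemhall}
Every orthonormal basis of $\ell^2(\Theta)$ can be indexed as $\{\vphi_x\}_{x\in\Theta}$ in such a way that $\abs{\vphi_x(x)}\ge\abs{\Theta}^{-1}$ for all $x\in\Theta$.
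\end{lemma}

\begin{proof}
Let $n=\abs{\Theta}$ and let $\psi_1,\dots,\psi_n$ be the basis. Set $J(x)=\{j;\ \abs{\psi_j(x)}\ge1/n\}$ and $J(S)=\bigcup_{x\in S}J(x)$. Hall's Marriage Theorem \cite{H} states that one can choose distinct elements $j(x)\in J(x)$, $x\in\Theta$, provided $\abs{J(S)}\ge\abs{S}$ for all $S\subset\Theta$. Now
\[
\abs{S}=\sum_{j=1}^n\sum_{x\in S}\abs{\psi_j(x)}^2<\abs{J(S)}+1,
\]
since each $j\in J(S)$ contributes at most $1$, while the remaining terms, at most $n^2$ in number, are each less than $n^{-2}$. So Hall's condition holds, and we set $\vphi_x=\psi_{j(x)}$.
\end{proof}

\section{Probability estimates}\label{secprob}

For a random variable $X\ge0$ and $p\ge1$ we write
\[
[X]_p=\bigl(\E\,X^{1/p}\bigr)^p.
\]
By Jensen's inequality $[X]_p$ is nonincreasing in $p$. H\"older's inequality and the subadditivity of $t\mapsto t^{1/p}$ give, respectively,
\begin{gather}
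[XY]_{p+2}\le[X]_p\,[Y]_2,\label{ruleprod}\\
[X_1+\dots+X_N]_p\le N^p\max_i\,[X_i]_p.\label{rulesum}
\end{gather}
If $X$ and $Y$ are independent, then $[XY]_p=[X]_p[Y]_p$.

The cases $j=1,2$ of the next lemma are the Wegner and Minami estimates \cite{W,M}, with extra powers of the volume that are harmless here. The use of interlacing follows \cite{CGK}.

\begin{lemma}\label{lemcount}
Let $\abs{\Theta}\le n$, $E\in\R$, $\eta>0$, and $I=[E-\eta,E+\eta]$. Then, counting with multiplicity,
\[
\P\{H_\Theta\text{ has at least $j$ eigenvalues in }I\}\le\bigl(Kn(4n\eta)^\alpha\bigr)^j\qtx{for}j=0,1,\dots.
\]
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $z=E+i\eta$. By the Schur complement formula, $G_\Theta(z;x,x)=(\omega_x-\Sigma_x)^{-1}$, where $\Sigma_x\in\C$ does not depend on $\omega_x$. Suppose $H_\Theta$ has at least $j\ge1$ eigenvalues in $I$. Then $\operatorname{Im}\tr G_\Theta(z)\ge\frac1{2\eta}$, so for some $x\in\Theta$ we have $\abs{G_\Theta(z;x,x)}\ge\frac1{2n\eta}$, and hence
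\begin{equation}\label{res}
\abs{\omega_x-\operatorname{Re}\Sigma_x}\le2n\eta.
\end{equation}
Moreover, the eigenvalues of $H_{\Theta\setminus\{x\}}$ interlace those of $H_\Theta$, so at least $j-1$ of them lie in $I$. For fixed $x$, this last event does not depend on $\omega_x$, while \eqref{res} has probability at most $K(4n\eta)^\alpha$ conditionally on $\{\omega_y\}_{y\ne x}$. We apply the induction hypothesis to $\Theta\setminus\{x\}$ and sum over $x$.
\end{proof}

\begin{lemma}\label{lemprob}
For all finite $\Theta$ and $z\in\C\setminus\R$,
\begin{equation}\label{apriori}
\bigl[\norm{G_\Theta(z)}\bigr]_2\le C\abs{\Theta}^3.
\end{equation}
For every box $\La_L$ and $0<\eps\le\eps_0$,
\begin{equation}\label{spacing}
\P\{\La_L\text{ is not level spacing}\}\le C_{\eps_0}\abs{\La_L}^4\,\e^{-(2\alpha-1)L^\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n=\abs{\Theta}$. Lemma~\ref{lemcount} with $j=1$ and $E=\operatorname{Re}z$ gives
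\[
\P\{\norm{G_\Theta(z)}^{1/2}\ge2n^{3/2}t\}\le Kn^{1-2\alpha}t^{-2\alpha}\le Kt^{-2\alpha}\qtx{for}t>0.
\]
Since $2\alpha>1$, integration in $t$ yields \eqref{apriori}.

For \eqref{spacing} we argue as in \cite{KlM}. Let $\eta=\e^{-L^\beta}$. If $\La_L$ is not level spacing, then one of the intervals $[(k-1)\eta,(k+1)\eta]$, with $k\in\Z$ and $\abs{k}\le M\eta^{-1}+1$, contains two eigenvalues. By Lemma~\ref{lemcount}, each interval does so with probability at most $16K^2\abs{\La_L}^4\eta^{2\alpha}$.
\end{proof}

\section{The multiscale analysis}\label{secmsa}

In this section $\eps_0,\eps,L_0,\theta,P_0$ are as in Theorem~\ref{thmmain}, and we assume \eqref{hyp}. We set $\ell=\lfloor L_0\rfloor$. A \emph{rectangle} is a product of $d$ finite nonempty intervals of integers, called its sides. It is \emph{thick} if every side has at least $\ell$ sites, and it is an \emph{$h$-cell} if every side has at most $h$ sites. Every box $\La_L$ with $L\ge L_0$ is a thick rectangle.

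\subsection{Decay of the resolvent}

\begin{proposition}\label{propmsa}
There is a finite scale $\mathcal L(\eps_0)$ such that, if $L_0\ge\mathcal L(\eps_0)$, then for every thick rectangle $\La$, all $z\in\C\setminus\R$, and all $x,y\in\La$ with $\norm{x-y}\ge4L_0$,
\[
\bigl[\abs{G_\La(z;x,y)}\bigr]_p\le C_{\eps_0}\abs{\La}^3\,\e^{-\frac{\norm{x-y}}{4L_0}}\qtx{for all}p\ge3\log\norm{x-y}.
\]
\end{proposition}

We fix $z\in\C\setminus\R$ until the end of the proof; no constant will depend on it. The induction propagates the following statement.

\begin{definition}
Let $h\in\N$, $p\ge1$, and $a>0$. We say that $\cD(h,p,a)$ holds if for every thick rectangle $\La$ and every $h$-cell $A\subset\La$ there is a nonrandom set $U$ such that
\[
A\subset U\subset\{u\in\La;\ \dist(u,A)\le2h-2\}\qtx{and}\bigl[g_U(A,\partial^\La U)\bigr]_p\le a.
\]
\end{definition}

Proposition~\ref{propmsa} is a consequence of the next two lemmas, which give the induction step and the starting point.

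\begin{lemma}\label{lemstep}
There is a constant $C_1=C_1(\eps_0)\ge1$ such that, if $h>\ell/2$ and $\cD(h,p,a)$ holds, then:
\begin{enumerate}[(i)]
\item For every thick rectangle $\La$ and all $h$-cells $A,B\subset\La$ with $\dist(A,B)\ge4h-2$,
\[
\bigl[g_\La(A,B)\bigr]_{p+2}\le C_1\abs{\La}^3a^2.
\]
\item $\cD(2h,p+2,a')$ holds with $a'=C_1\,40^{d(p+2)}(10h)^{3d}a^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U\supset A$ and $W\supset B$ be the sets given by $\cD(h,p,a)$. Then $\dist(U,W)\ge(4h-2)-2(2h-2)=2$. In particular $X=g_U(A,\partial^\La U)$ and $Y=g_W(B,\partial^\La W)$ are independent. Lemma~\ref{lemres}, \eqref{ruleprod}, and \eqref{apriori} give
\[
\bigl[g_\La(A,B)\bigr]_{p+2}\le(2d\eps_0)^2\,[X]_p\,[Y]_p\,\bigl[\norm{G_\La}\bigr]_2\le C_1\abs{\La}^3a^2.
\]

(ii) Let $\La$ be a thick rectangle and $A\subset\La$ a $2h$-cell. We take
\[
U=\{u\in\La;\ \dist(u,A)\le4h-2\}.
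\]
This is a rectangle whose sides have at most $10h$ sites. It is thick, since each of its sides either equals the corresponding side of $\La$ or has at least $4h-1\ge\ell$ sites. The set $\partial^\La U$ is a union of at most $2d$ faces of $U$, each at distance $4h-2$ from $A$. Hence $\partial^\La U$ is a union of at most $2d\cdot10^{d-1}\le20^d$ $h$-cells $B_j$. Also, $A$ is a union of at most $2^d$ $h$-cells $A_i$. Thus
\[
g_U(A,\partial^\La U)\le\sum_{i,j}g_U(A_i,B_j),
\]
a sum of at most $40^d$ terms, with $\dist(A_i,B_j)\ge4h-2$ in each. Part (i), applied to the thick rectangle $U$, and \eqref{rulesum} yield $[g_U(A,\partial^\La U)]_{p+2}\le a'$.
\end{proof}

\begin{lemma}\label{lemstart}
Let $h_0=\lfloor\ell/2\rfloor+1$, $t=\log_5\ell$, and $\rho=5^{-9d}+\frac12\,800^{-2d}$. Then $\cD(h_0,t+2,a_0)$ holds with $a_0=C\ell^{3d}\rho^t$.
\end{lemma}

\begin{proof}
Let $\La$ be a thick rectangle and $A\subset\La$ an $h_0$-cell. In each coordinate, choose an interval of $\ell$ sites that contains the side of $A$ with at least $\lfloor(\ell-h_0)/2\rfloor$ sites to spare at both ends. If it protrudes from the side of $\La$, slide it back until it just fits, which is possible because $\La$ is thick. The product $Q$ of these intervals satisfies $A\subset Q\subset\La$. A face of $Q$ that lies in the corresponding face of $\La$ has no outward neighbors in $\La$, and every other face has kept its margin. Therefore
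\[
\dist(A,\partial^\La Q)\ge\bigl\lfloor\tfrac{\ell-h_0}2\bigr\rfloor\ge\tfrac\ell4-1\ge2L_0'.
\]
All points of $Q$ are within distance $\ell-1\le2h_0-2$ of $A$, so $U=Q$ is an admissible choice. Moreover, $Q=\La_{L_0}(c)$, where $c\in\R^d$ is the center of $Q$, because $\ell\le L_0<\ell+1$.

Let $X=\ell^{-9d}$ if $Q$ has a $\theta$-polynomially localized eigensystem, and $X=1$ otherwise. Since $\theta\ge10d$, Lemma~\ref{lemtoG} in the first case, and the trivial bound in the second, give
\[
g_Q(A,\partial^\La Q)\le2X\norm{G_Q}.
\]
As $\ell^{1/t}=5$, it follows from \eqref{hyp} that $\E\,X^{1/t}\le5^{-9d}+P_0\le\rho$. Thus $[X]_t\le\rho^t$, and the lemma follows from \eqref{ruleprod} and \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propmsa}]
With $h_0,t,a_0$ as in Lemma~\ref{lemstart}, set
\[
h_k=2^kh_0,\qquad p_k=t+2+2k,\qquad a_{k+1}=DR^ka_k^2\qtx{for}k\ge0,
\]
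where $D=C_1\,40^{d(t+4)}(10\ell)^{3d}$ and $R=(40^2\cdot2^3)^d$. Since $h_0\le\ell$, we have $C_1\,40^{d(p_k+2)}(10h_k)^{3d}\le DR^k$. By Lemmas~\ref{lemstart} and \ref{lemstep}(ii), $\cD(h_k,p_k,a_k)$ holds for all $k\ge0$.

The numbers $b_k=DR^{k+1}a_k$ satisfy $b_{k+1}=b_k^2$. Using $\ell=5^t$, we get
\[
b_0=C_{\eps_0}\bigl(40^d\,5^{6d}\rho\bigr)^t,\qtx{where}40^d\,5^{6d}\rho=\bigl(\tfrac{40}{125}\bigr)^d+\tfrac12\bigl(\tfrac{625000}{640000}\bigr)^d\le0.82.
\]
We choose $\mathcal L(\eps_0)\ge200$ so that $L_0\ge\mathcal L(\eps_0)$ implies $C_{\eps_0}(0.82)^t\le\e^{-1}$. Then
\[
a_k\le b_k=b_0^{2^k}\le\e^{-2^k}\qtx{for all}k\ge0.
\]

Now let $x,y\in\La$ with $\norm{x-y}\ge4L_0\ge4h_0$, and pick $k\ge0$ such that $4h_k\le\norm{x-y}<8h_k$. Lemma~\ref{lemstep}(i) with $A=\{x\}$ and $B=\{y\}$ gives
\[
\bigl[\abs{G_\La(z;x,y)}\bigr]_{p_k+2}\le C_1\abs{\La}^3\,\e^{-2^{k+1}}\le C_1\abs{\La}^3\,\e^{-\frac{\norm{x-y}}{4L_0}}.
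\]
Finally, $t\le2\log_2h_0$, so $p_k+2\le2\log_2(4h_k)\le3\log\norm{x-y}$. The proposition follows since $[\,\cdot\,]_p$ is nonincreasing in $p$.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $\mathcal L(\eps_0)$ be as in Proposition~\ref{propmsa}, and let $\La=\La_L(x_0)$, where $x_0\in\R^d$ and $L_\tau\ge4L_0$. Then $\La$ is a thick rectangle of diameter at most $L$, and $\abs{\La}\le(L+1)^d$. Set $\eta=\e^{-L^\beta}$, $s=\frac1{3\log L}$, and
\[
Z=\sum_{\substack{x,y\in\La\\ \norm{x-y}\ge L_\tau}}\frac{\e^{\frac{s\norm{x-y}}{8L_0}}}{\pi\eta^2}\int_{\abs{z}\le M+1}\abs{G_\La(z;x,y)}^s\,\mathrm{d}^2z.
\]
The real axis has zero area. Proposition~\ref{propmsa} with $p=1/s$ and Tonelli's theorem therefore give
\[
\E\,Z\le C_{\eps_0}\abs{\La}^5\exp\Bigl(2L^\beta-\frac{L_\tau}{24L_0\log L}\Bigr).
\]
Let $\mathcal E$ be the event that $\La$ is level spacing and $Z\le1$. By \eqref{spacing} and Markov's inequality,
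\[
1-\P\{\mathcal E\}\le C_{\eps_0}\abs{\La}^4\,\e^{-(2\alpha-1)L^\beta}+\E\,Z\le\e^{-L^\xi}
\]
for all $L$ larger than a scale depending only on $\eps_0,L_0,\xi,\beta,\tau$. Here we used $\xi<\beta<\tau$.

On $\mathcal E$, Lemma~\ref{lemfromG} shows that every normalized eigenfunction $\vphi$ of $H_\La$ satisfies
\[
\abs{\vphi(x)\vphi(y)}\le\e^{-\frac{\norm{x-y}}{8L_0}}\qtx{whenever}\norm{x-y}\ge L_\tau.
\]
Index an eigensystem for $H_\La$ as in Lemma~\ref{lemhall}. For $\norm{x-y}\ge L_\tau$ we then have
\[
\abs{\vphi_x(y)}\le\abs{\La}\,\abs{\vphi_x(x)\vphi_x(y)}\le(L+1)^d\,\e^{-\frac{\norm{x-y}}{8L_0}}\le\e^{-\frac{\norm{x-y}}{10L_0}},
\]
provided $L$ is so large that $(L+1)^d\le\e^{L_\tau/(40L_0)}$. Thus $\La$ is $\frac1{10L_0}$-localizing on $\mathcal E$. None of the conditions on $L$ involves $x_0$ or $\eps\in(0,\eps_0]$, so \eqref{concl} follows.
\end{proof}

\section{The initial step at high disorder}\label{secinit}

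Since \eqref{hyp} concerns a single scale and a fixed probability, it can be verified by continuity at $\eps=0$.

\begin{proposition}\label{propinit}
For fixed $L_0\ge200$, $\theta>0$, and $P_0>0$, the estimate \eqref{hyp} holds for all sufficiently small $\eps>0$.
\end{proposition}

\begin{proof}
Up to lattice translations there are finitely many boxes of side $L_0$, so it suffices to consider one of them, say $\La$. Since $\mu$ has no atoms, the values $\omega_u$, $u\in\La$, are almost surely distinct. For such $\omega$, the operator $H_\La$ at $\eps=0$ has simple eigenvalues, with eigenfunctions $\delta_u$. Eigenprojections of simple eigenvalues depend continuously on the matrix. Hence for all small $\eps$, depending on $\omega$, there is an eigensystem with $\norm{\vphi_u-\delta_u}\le L_0^{-\theta}$ for all $u\in\La$, and it is $\theta$-polynomially localized. By dominated convergence, the probability in \eqref{hyp} tends to $1$ as $\eps\to0$.
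\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmhigh}]
Take $L_0=\mathcal L(1)$, $\theta=10d$, and $P_0=\frac12\,800^{-2d}$. By Proposition~\ref{propinit} there is $\eps_0\in(0,1]$ such that \eqref{hyp} holds for all $0<\eps\le\eps_0$. Theorem~\ref{thmmain}, applied on the range $0<\eps\le1$, gives the result with $m=\frac1{10L_0}$.
\end{proof}

\end{document}
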